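\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\epsilon}
\newcommand{\ul}{\mathrm{ul}}

\begin{document}

\title[Billiard trajectories as Allen--Cahn interfaces]{Billiard trajectories as interfaces for the Allen--Cahn equation on a surface with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Neumann problem
$$
\e^2\Delta_g u+(1-u^2)u=0\quad\mbox{in } M,\qquad \frac{\partial u}{\partial\nu}=0\quad\mbox{on }\partial M,
$$
on a compact Riemannian surface $M$, for instance a smooth planar domain. Let $\Gamma$ be a finite union of nondegenerate periodic billiard trajectories which separates two phases and is in general position. For every small $\e$ we construct a solution whose interface converges to $\Gamma$ with multiplicity one, and whose Morse index stays bounded. No symmetry is assumed, and the angles of reflection and of crossing are arbitrary. In a strictly convex domain we also obtain interfaces along inscribed $n$-gons of maximal perimeter, degenerate or not, unless the vertices of such polygons fill the whole boundary.
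\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

We consider the Allen--Cahn equation
\begin{equation}\label{AC}
\e^2\Delta_g u+(1-u^2)u=0\quad\mbox{in } M,\qquad \frac{\partial u}{\partial\nu}=0\quad\mbox{on }\partial M,
\end{equation}
where $(M,g)$ is a smooth compact surface and $\e>0$ is small. The choice $M=\bar\Omega\subset\R^2$, $g=V(y)\,dy^2$ gives the equation with a positive coefficient $V$ in front of the nonlinearity. We write
$$
e_\e(u)=\frac\e2|\nabla u|^2+\frac{(1-u^2)^2}{4\e},\qquad H(t)=\tanh\frac t{\sqrt2},\qquad \sigma_0=\int_\R (H')^2\,dt .
$$
The basic problem is to decide which curves carry the energy $e_\e(u_\e)$ of a family of solutions as $\e\to0$.

\medskip
For the {\bf necessary conditions}, limits of solutions with bounded energy are integral varifolds which are stationary under deformations tangent to $\partial M$, see \cite{HT,MT,LPS}. This does not force a right angle at the boundary. Two arcs arriving at one point of $\partial M$ are in equilibrium as soon as they obey the law of reflection. Min-max theory leads to such curves. On closed surfaces, O. Chodosh and C. Mantoulidis \cite{CM} showed that the $p$-widths are attained by immersed geodesics, see also \cite{Man}. For polygons they are attained by billiard trajectories \cite{CC}. Recently A. Dey, W. Du, D. Parise and L. Sarnataro \cite{DDPS} announced a min-max construction of free boundary geodesics and geodesic billiards based on \eqref{AC}. In these results the curve is selected by the variational scheme.

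\medskip
For the {\bf construction of interfaces along a prescribed curve}, R. Kohn and P. Sternberg \cite{KS} treated isolated local minimizers of length. M. Kowalczyk \cite{Kow} treated nondegenerate chords orthogonal to the boundary, and F. Pacard and M. Ritor\'e \cite{PR} treated nondegenerate embedded free boundary minimal hypersurfaces. Clusters of interfaces near an orthogonal chord were found by M. del Pino, M. Kowalczyk and J. Wei \cite{dPKW2}. Interfaces parallel to the boundary were obtained in \cite{MNW,MW}; without symmetry, these require $\e$ to avoid resonant values. In all these constructions the interface is orthogonal or parallel to $\partial M$.

\medskip
This leaves the converse question for billiards: is a given periodic trajectory, with oblique reflections, a limit of solutions of \eqref{AC}? To our knowledge it has been open outside special symmetric situations. We answer it for nondegenerate trajectories in general position.

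\medskip
By a \emph{periodic billiard trajectory} we mean a closed curve, geodesic in the interior of $M$, which meets $\partial M$ only transversally and is reflected there with equal angles. A trajectory which hits $\partial M$ orthogonally retraces itself, and its image is counted once. A trajectory is \emph{nondegenerate} if it has no nonzero periodic normal Jacobi field, that is, if $1$ is not an eigenvalue of its linearized Poincar\'e map. A \emph{billiard network} $\Gamma$ is a finite union of such trajectories. We call it \emph{simple} if at most two strands pass through each interior point, and at most one reflection, oblique or orthogonal, takes place at each boundary point. We call it \emph{separating} if $M\setminus\Gamma$ is a disjoint union of relatively open sets $M_+$, $M_-$ lying on opposite sides of each arc. This condition is necessary for convergence with multiplicity one, and it always holds when $M$ is a disc.

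\begin{theorem}\label{main1}
Let $\Gamma\subset M$ be a simple separating billiard network whose trajectories are nondegenerate. There is $\e_0>0$ such that, for every $\e\in(0,\e_0)$, problem \eqref{AC} has a solution $u_\e$ with the following properties.
\begin{itemize}
\item[(i)] $u_\e\to\pm1$ locally uniformly in $M_\pm$, and the Hausdorff distance between $\{u_\e=0\}$ and $\Gamma$ is $O(\e)$.
\item[(ii)] $e_\e(u_\e)\,dv_g\rightharpoonup\sigma_0\,\mathcal H^1|_\Gamma$ as $\e\to0$.
\item[(iii)] The Morse index of $u_\e$ is bounded independently of $\e$.
\end{itemize}
\end{theorem}

Nondegeneracy enters only through a topological degree, see Theorem \ref{main3}. This allows us to treat Birkhoff's maximal polygons \cite{Bir} even when they are degenerate or not isolated.

\begin{theorem}\label{main2}
Let $\Omega\subset\R^2$ be smooth, bounded and strictly convex, and let $n\ge3$. Assume that some point of $\partial\Omega$ is not a vertex of any inscribed convex $n$-gon of maximal perimeter. Then for every small $\e$ there are a solution $u_\e$ of \eqref{AC} in $\Omega$ and an inscribed convex $n$-gon $P_\e$ of maximal perimeter such that
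$$
d_{\mathcal H}\big(\{u_\e=0\},P_\e\big)\to0,\qquad e_\e(u_\e)\,dy-\sigma_0\,\mathcal H^1|_{P_\e}\rightharpoonup0 .
$$
\end{theorem}

\begin{remark}
At a reflection point, the two arcs and their mirror images form a cross. The profile there is half of an entire solution with four ends, and we rely on the description of those solutions by M. Kowalczyk, Y. Liu and F. Pacard \cite{KLP}. Pairing an interface with its mirror image in Fermi coordinates is also how the Neumann condition is imposed on layers parallel to the boundary in \cite{DWY}. Four-ended solutions were glued to each other in the whole plane in \cite{KLPW}, which is the closest earlier construction. The deformation of the ends and the linear theory at a vertex follow \cite{dPKP}, and the splitting into a localized and a spread problem is in the spirit of \cite{dPKW1}.

The results of \cite{KLP} provide a path of four-ended solutions passing through all angles. They do not say that the angle is a local coordinate along this path, so we cannot select the profile as a function of the angle. We keep the position on the path as an independent unknown, let the angles of the profile differ slightly from those of the curve, and remove the mismatch at the end by degree theory. For this reason no angle is excluded. No value of $\e$ is excluded either.

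We make no claim about triple crossings, tangential contact with $\partial M$, or higher multiplicity.
\qed
\end{remark}

The proofs are arranged as follows.
\begin{itemize}
\item[1.] Section \ref{sec2} describes the length functional, the profiles at the vertices and two model linear problems.
\item[2.] Section \ref{sec3} defines a family of approximate solutions and computes its error.
\item[3.] Section \ref{sec4} contains the linear gluing, and Section \ref{sec5} reduces \eqref{AC} to a system for the parameters.
\item[4.] Section \ref{sec6} solves that system and proves the theorems.
\item[5.] Appendix \ref{appA} treats the model problems, and Appendix \ref{appB} the Morse index.
\end{itemize}

\section{Local forms of the problem}\label{sec2}

We regard $M$ as a domain in a closed surface $\tilde M$, and put
$$
f(u)=u-u^3,\qquad \mathbf e(a)=(\cos a,\sin a),\qquad \mathbf e(a)^\perp=\mathbf e(a+\tfrac\pi2).
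$$

\subsection{Geodesic graphs}
We consider finite graphs in $M$ whose edges are geodesic segments shorter than the injectivity radius of $\tilde M$. Edges meet each other only at common vertices, with distinct directions. They meet $\partial M$ only at vertices, and transversally. The graph is assumed to be separating. There are four kinds of vertices:
\begin{itemize}
\item an \emph{endpoint} has one edge and moves along $\partial M$;
\item a \emph{reflection} has two edges and moves along $\partial M$;
\item a \emph{marker} has two edges and moves along a fixed interior arc, which the edges meet transversally from opposite sides;
\item a \emph{crossing} has four edges and moves in an interior coordinate disc.
\end{itemize}
Let $\mathcal X\subset\R^N$ be a connected open set of vertex positions $x=(x_v)$ for which the graph $\Gamma(x)$ has these properties, and let $\mathcal L(x)$ be its length.

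At each vertex we take a chart $\Xi_v$ centered at $x_v$ and depending smoothly on $x$. At a boundary vertex it is the Fermi chart of $\partial M$, and we set $\Pi_v=\{y_2\ge0\}$. At an interior vertex it is the normal chart whose first axis points along the first edge, and we set $\Pi_v=\R^2$. Let $a_1<\dots<a_k$, $k=k_v$, be the angles of the outgoing edges in this chart. They lie in $(0,\pi)$ at a boundary vertex. At an interior vertex they lie in $[0,2\pi)$ and $a_1=0$. The \emph{defect} $d(x)=(d_v(x))\in\R^N$ is defined, for the four kinds in the order above, by
\begin{equation}\label{defect}
d_v=a_1-\tfrac\pi2,\qquad a_1+a_2-\pi,\qquad a_2-\pi,\qquad (a_3-\pi,\ a_4-a_2-\pi).
\end{equation}
Thus $d(x)=0$ means that $\Gamma(x)$ is a billiard network.

\begin{lemma}\label{lemdefect}
The critical points of $\mathcal L$ are the zeros of $d$. Near them $\nabla\mathcal L=B(x)d(x)$, where $B$ is a continuous invertible matrix whose determinant has a fixed sign.
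\end{lemma}

\begin{proof}
The gradient in $x_v$ is $-\sum_j\mathbf e(a_j)$, projected on the directions in which $x_v$ moves. It equals $\sin d_v$ at an endpoint, and $2\sin\frac{d_v}2\cos\frac{a_2-a_1}2$ at a reflection. At a marker it vanishes only if the edges are opposite, because they lie on opposite sides of the arc. Four distinct unit vectors with zero sum form two opposite pairs. This proves the first claim.

At interior vertices we use
$$
-\mathbf e(a)-\mathbf e(a+\pi+d)=2\sin\tfrac d2\ \mathbf e\big(a+\tfrac d2\big)^\perp .
$$
When $d=0$, the block of $B$ at a marker is the component of $\mathbf e(0)^\perp$ along the arc, which does not vanish on $\mathcal X$. At a crossing its columns are $\mathbf e(0)^\perp$ and $\mathbf e(a_2)^\perp$, with $0<a_2<\pi$.
\end{proof}

Both theorems will follow from the next one.

\begin{theorem}\label{main3}
Let $\mathcal O\Subset\mathcal X$ be open, with $\nabla\mathcal L\ne0$ on $\partial\mathcal O$ and $\deg(\nabla\mathcal L,\mathcal O,0)\neq0$. For every small $\e$ there are $x_\e\in\mathcal O$ with $\nabla\mathcal L(x_\e)=O(\e)$ and a solution $u_\e$ of \eqref{AC} such that
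$$
d_{\mathcal H}\big(\{u_\e=0\},\Gamma(x_\e)\big)=O(\e),\qquad e_\e(u_\e)\,dv_g-\sigma_0\,\mathcal H^1|_{\Gamma(x_\e)}\rightharpoonup0 .
$$
At any fixed distance from $\Gamma(x_\e)$ we have $u_\e=\pm1+o(1)$ in the two phases. The Morse index of $u_\e$ is bounded.
\end{theorem}

By excision we may assume that the factorization of Lemma \ref{lemdefect} holds on $\bar{\mathcal O}$. We may also fix $0<\theta_-<\theta_+<\frac\pi2$ such that, on $\bar{\mathcal O}$,
\begin{equation}\label{range}
a_1\in(\theta_-,\theta_+)\ \mbox{ at reflections},\qquad \tfrac12a_2\in(\theta_-,\theta_+)\ \mbox{ at crossings}.
\end{equation}

\subsection{The profiles}
An \emph{end} consists of a direction $\mathbf e_j=\mathbf e(\alpha_j)$, an offset $r_j\in\R$ and a sign $\iota_j=\pm1$. It carries the coordinates
$$
s_j=y\cdot\mathbf e_j,\qquad t_j=y\cdot\mathbf e_j^\perp-r_j .
$$
We say that a solution of $\Delta U+f(U)=0$ \emph{has these ends} if
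\begin{equation}\label{ends}
\big|\nabla^i\big(U-\iota_jH(t_j)\big)\big|\le Ce^{-\delta_0|y|},\qquad i=0,1,2,
\end{equation}
in the sector where $\mathbf e_j$ is the nearest of the directions. The following facts are proved in \cite{KLP}, using \cite{dPKP,Gui}.

\medskip
\noindent{\bf Four-ended solutions.} {\it The four-ended solutions in $\R^2$ which are even in $y_1$ and in $y_2$ form a one-dimensional manifold. The ends of such a solution $U$ have angles $\pm\theta$ and $\pi\pm\theta$, and on one connected component $\theta$ takes every value in $(0,\frac\pi2)$. The angle, the offsets and $U\in C^2_{\rm loc}$ vary continuously on the manifold, and \eqref{ends} holds with locally uniform constants. The operator $\Delta+f'(U)$ has trivial kernel in $L^2(\R^2)$.}

\medskip
We fix a continuous path $U_\tau$, $\tau\in[-1,1]$, of such solutions, with angles $\theta(\tau)$ satisfying $\theta(\pm1)=\theta_\pm$. To each vertex we attach a profile $U$ on $\Pi_v$ with $k_v$ ends. It depends on a parameter $m_v$, whose components $\tau,\omega$ range over $[-1,1]$:
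$$
\begin{array}{l|l|l|l}
\mbox{vertex}&m_v&\pm U&(\alpha_j)\\ \hline
\mbox{endpoint}&\mbox{none}&H(y_1)&\frac\pi2\\
\mbox{reflection}&\tau&U_\tau&\theta,\ \pi-\theta\\
\mbox{marker}&\omega&H(y\cdot\mathbf e(\omega)^\perp)&\omega,\ \omega+\pi\\
\mbox{crossing}&(\tau,\omega)&U_\tau\mbox{ rotated by }\omega+\theta&\omega+(0,\,2\theta,\,\pi,\,\pi+2\theta)
\end{array}
$$
The sign is chosen to match the phases around $v$. The parameter $m=(m_v)$ ranges over a cube $\mathcal A$. At a boundary vertex $U$ satisfies the Neumann condition on $\partial\Pi_v$.

Fix a small $b>0$. Let $\zeta_j$ be the product of a radial and an angular cutoff such that
$$
\zeta_j=1\ \mbox{ if } |y|\ge2,\ \angle(y,\mathbf e_j)\le b,\qquad
\operatorname{supp}\zeta_j\subset\{|y|\ge1,\ \angle(y,\mathbf e_j)\le2b\}.
$$
We take $b$ so small that, for all $m\in\mathcal A$, these supports are disjoint, miss $\partial\Pi_v$ and lie in the sectors of \eqref{ends}. After decreasing $\delta_0\in(0,1)$ we have
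\begin{equation}\label{off}
|1-U^2|+|\nabla U|+|\nabla^2U|\le Ce^{-\delta_0|y|}\quad\mbox{outside }\textstyle\bigcup_j\{\zeta_j=1\}.
\end{equation}

For $\mu=(\beta_j,\rho_j)_{j\le k}\in\R^{2k}$ we move the $j$-th end by the rigid motion
$$
A_j(y)=(r_j+\rho_j)\mathbf e_j^\perp+s_j\,\mathbf e(\alpha_j+\beta_j)+t_j\,\mathbf e(\alpha_j+\beta_j)^\perp ,
$$
and we set $\Psi_\mu(y)=y+\sum_j\zeta_j(y)(A_j(y)-y)$. Since $D\Psi_\mu=I+O(|\mu|)$, this is a diffeomorphism of $\Pi_v$ for small $\mu$. The pullback $g_\mu$ of the Euclidean metric is Euclidean wherever all $\zeta_j$ are locally equal to $0$ or $1$. Hence \eqref{off} and Taylor's formula give
\begin{equation}\label{Zmu}
\Delta_{g_\mu}U+f(U)=Z\mu+O\big(|\mu|^2e^{-\delta_0|y|}\big),\qquad |Z\mu|\le C|\mu|e^{-\delta_0|y|}.
\end{equation}
Here, with $L_U=\Delta+f'(U)$,
\begin{equation}\label{Zdef}
Z\mu=-L_U(Y_\mu\cdot\nabla U),\qquad
Y_\mu=\sum_j\zeta_j\big[\rho_j\mathbf e_j^\perp+\beta_j(s_j\mathbf e_j^\perp-t_j\mathbf e_j)\big].
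\end{equation}

\subsection{Two model problems}
Let $\langle y\rangle=(1+|y|^2)^{1/2}$. We write $L^2_\delta$, $H^2_\delta$ for the spaces with norms $\|e^{\delta\langle y\rangle}\cdot\|_{L^2}$, $\|e^{\delta\langle y\rangle}\cdot\|_{H^2}$. We write $L^2_\ul$, $H^2_\ul$ for the spaces normed by the supremum of the $L^2$, $H^2$ norms over unit balls. The $H^2$ spaces include the Neumann condition when there is a boundary, and they embed in $L^\infty$. The next two lemmas are proved in Appendix \ref{appA}.

\begin{lemma}\label{lemedge}
Let $L_0=\partial_s^2+\partial_t^2+f'(H(t))$ on $\R^2$, and let $\delta_1\in(0,\delta_0)$ be small. There is a linear map $\psi\mapsto(w,p)$ such that
$$
L_0w=\psi+p(s)H'(t),\qquad
\|e^{\delta_1\langle t\rangle}w\|_{H^2_\ul}+\|p\|_{C^5(\R)}\le C\|e^{\delta_1\langle t\rangle}\psi\|_{L^2_\ul}.
$$
\end{lemma}

\begin{lemma}\label{lemvertex}
Let $\delta>0$ be small. For each profile there is a bounded linear map $L^2_\delta(\Pi_v)\ni\phi\mapsto(w,c)\in H^2_\delta(\Pi_v)\times\R^{2k}$ such that
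$$
L_Uw=\phi+Zc .
$$
It is uniformly bounded and strongly continuous with respect to $m\in\mathcal A$.
\end{lemma}

We fix $\delta_1$, and then $\delta$ much smaller than $b\,\delta_1$.

\section{Approximate solutions}\label{sec3}

From now on we work on $M_\e=(M,\e^{-2}g)$, where \eqref{AC} reads
$$
\mathbf S(u):=\Delta u+f(u)=0,\qquad \partial_\nu u=0 .
$$

\noindent{\bf Notation:} {\it We set $R=\e^{-1/4}$ and $T=|\ln\e|^2$. The function $\chi$ is a smooth even cutoff, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. A quantity is $O(\e^\infty)$ if it is $O(\e^i)$ for all $i$. A small number $\eta>0$ will be fixed in Section \ref{sec6}. The constants $C$ do not depend on $\eta$, on $\e$ or on the parameters below.}

\subsection{The parameters}
Besides $x$ and $m$, we introduce a number $\rho_j$ for each end of each profile. Collecting the angles of all vertices in the vectors $a(x)$ and $\alpha(m)$, we put
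\begin{equation}\label{mu0}
\begin{gathered}
\mu_0(x,m,\rho)=\big(a(x)-\alpha(m),\ \rho\big),\\
\mathcal D=\big\{(x,m,\rho):\ x\in\mathcal O,\ m\in\operatorname{int}\mathcal A,\ |\mu_0|<\eta\big\}.
\end{gathered}
\end{equation}
At each vertex, both $(x_v,m_v,\rho_v)$ and $\mu_0$ have $2k_v$ components.

For each edge $e$ we also take a function $\kappa_e\in C^4[0,1]$, with
\begin{equation}\label{kappa}
\|\kappa\|:=\max_e\ \max_{0\le i\le4}\ \e^i\sup|\kappa_e^{(i)}|\le\e^{1/2}.
\end{equation}
If $e$ is the $j$-th edge at $v$, we move its extremity from $x_v$ to the point $\Xi_v\big(\e(r_j+\rho_j)\mathbf e_j^\perp\big)\in\tilde M$. Let $\gamma_e$ be the curve joining the two new extremities whose geodesic curvature in the metric $g$, as a function of normalized arclength, is $\kappa_e$. The curvature is taken with respect to the normal pointing into the phase $+$. Since $e$ has no conjugate points, the implicit function theorem gives a unique such curve near $e$. It lies within $O(\e+\|\kappa\|)$ of $e$ in $C^1$. We denote its $g$-length by $\ell_e$.

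Let $\alpha_j+\beta_j$ be the initial angle of $\gamma_e$ in the chart $\Xi_v$. The \emph{mismatch} $\mu=(\beta,\rho)$ then satisfies
\begin{equation}\label{mumu0}
\mu=\mu_0+O(\e+\|\kappa\|).
\end{equation}

In the Fermi coordinates $(s,t)$ of $\gamma_e$ for the metric $\e^{-2}g$, with $t>0$ in the phase $+$, the metric is $dt^2+J^2ds^2$. We have $J=1$ and $J_t=-\e\kappa_e$ at $t=0$, and $J_{tt}=O(\e^2)J$. Therefore, for $|t|\le 5R$,
\begin{equation}\label{edgeerror}
\mathbf S(H(t))=\frac{J_t}{J}H'(t)=-\e\kappa_eH'(t)+O(\e^2).
\end{equation}

\subsection{Charts at the vertices}
For $y\in\operatorname{supp}\zeta_j\cap B_{4R}$, consider the point with Fermi coordinates $(s_j,t_j)$ relative to $\gamma_e$, where $\gamma_e$ is now traversed from $v$ and the normal is the one close to $\mathbf e_j^\perp$. Write this point as $\Xi_v(\e F_j(y))$. By \eqref{kappa} and the definition of $\beta_j$,
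$$
|F_j-A_j|\le C\e\langle y\rangle^2,\qquad |D(F_j-A_j)|+|D^2F_j|\le C\e\langle y\rangle .
$$
We define
$$
\Phi_v(y)=\Xi_v\Big(\e y+\e\sum_j\zeta_j(y)\big(F_j(y)-y\big)\Big),\qquad y\in\Pi_v\cap B_{4R}.
$$
For small $\eta$ and $\e$ this is a chart of $M_\e$, whose image we call a \emph{vertex disc}. In it the metric is
\begin{equation}\label{metric}
\hat g=g_\mu+O(\e\langle y\rangle),
\end{equation}
with the same bound for the first derivatives of the remainder. Where $\zeta_j=1$, the functions $(s_j,t_j)$ are exact Fermi coordinates of $\gamma_e$. Near $\partial\Pi_v$ the chart is the Fermi chart of the boundary, so the Neumann condition reads $\partial_{y_2}u=0$. We identify functions on a vertex disc with functions of $y$.

Outside the sets $\Phi_v(\Pi_v\cap B_R)$, the strips $\{|t|\le2T\}$ along the curves $\gamma_e$ are disjoint and miss $\partial M$. This follows from $\bar{\mathcal O}\Subset\mathcal X$ and $T\ll R$. We define $\zeta_e=\chi(t/T)$ on the part of the strip outside the vertex discs, $\zeta_e=\zeta_j\chi(t_j/T)$ in the two discs at its extremities, and $\zeta_e=0$ elsewhere. On the whole support of $\zeta_e$ we use coordinates $(s,t)$. In the discs they are given by $t=\iota_jt_j$, and by $s=s_j$ or $s=\ell_e/\e-s_j$.

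\subsection{The approximation and its error}
Let $\tilde H(t)=\chi(t/T)H(t)+(1-\chi(t/T))\operatorname{sgn}t$. Outside the sets $\Phi_v(\Pi_v\cap B_R)$, let $\bar u$ be $\tilde H(t)$ on the strips and $\pm1$ elsewhere, according to the phase. The {\bf approximate solution} is
\begin{equation}\label{u0}
u_0=\chi(|y|/R)\,U+\big(1-\chi(|y|/R)\big)\bar u\ \mbox{ in the vertex discs},\qquad u_0=\bar u\ \mbox{ elsewhere}.
\end{equation}
It satisfies the Neumann condition. By \eqref{ends}, $u_0=U+O(\e^\infty)$ in $C^2$ on each vertex disc.

Errors will be recorded as pairs $\phi=(\phi_1,\phi_0)$ in the space
$$
\mathcal Y=\Big(\bigoplus_vL^2_\delta(\Pi_v\cap B_R)\Big)\times L^2_\ul(M_\e),\qquad \|\phi\|=\|\phi_1\|+\e^{-1}\|\phi_0\|,
$$
which does not depend on the parameters. A pair represents the function $[\phi]=\phi_1+\phi_0$ on $M_\e$, where $\phi_1$ is transferred by the charts and extended by zero.

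We call a function \emph{spread of size $h$} if its $L^2_\ul$ norm is $O(h)$. We call it \emph{localized of size $h$} if it is supported in the vertex discs and its $L^2_\delta$ norm is $O(h)$. A spread term is recorded in the second component. A localized term is recorded by putting its restriction to $B_R$ in the first component and the rest, which is $O(\e^\infty h)$, in the second. On $M_\e$, the symbol $Zc$ denotes the sum over the vertices of the functions \eqref{Zdef}, restricted to $B_R$.

\begin{lemma}\label{lemerror}
There is $E\in\mathcal Y$ with $\|E_1\|\le C(|\mu|^2+\e)$ and $\|E_0\|\le C\e^2$ such that
$$
\mathbf S(u_0)=Z\mu-\e\sum_e\kappa_e\,\zeta_eH'(t)+[E].
$$
\end{lemma}

\begin{proof}
Outside the vertex discs this is \eqref{edgeerror}, since the cutoffs at $|t|\sim T$ produce terms $O(\e^\infty)$. In a vertex disc we may replace $u_0$ by $U$.

In the interior of $\{\zeta_j=1\}$ we have $Z\mu=0$ and $g_\mu$ is Euclidean. There
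$$
\mathbf S(U)=(\Delta_{\hat g}-\Delta)H(t)+(\Delta_{\hat g}-\Delta)\big(U-H(t)\big).
$$
The first term is given by \eqref{edgeerror}. The second is $O(\e\langle y\rangle e^{-\delta_0|y|})$ by \eqref{ends} and \eqref{metric}, so it is localized of size $\e$.

In the rest of the disc, \eqref{off}, \eqref{Zmu} and \eqref{metric} give
$$
\mathbf S(U)=Z\mu+O\big((|\mu|^2+\e\langle y\rangle)e^{-\delta_0|y|}\big).
$$
On that region $\e\kappa_e\zeta_eH'$ is itself localized of size $\e$.
\end{proof}

\section{The gluing procedure}\label{sec4}

We now combine the two model inverses into an approximate inverse of
$$
L=\Delta+f'(u_0)=\Delta-2+q,\qquad q=3(1-u_0^2).
$$

\begin{proposition}\label{proplinear}
To each $\phi\in\mathcal Y$ one can associate linearly a function $w_1$ supported in the vertex discs, a function $w_0$, a vector $c$, functions $p_e(s)$ and a pair $\mathcal E\phi\in\mathcal Y$, such that $w_1,w_0$ satisfy the Neumann condition and
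\begin{equation}\label{linear}
L(w_1+w_0)=[\phi]+[\mathcal E\phi]+Zc+\sum_ep_e\,\zeta_eH'(t).
\end{equation}
Moreover,
\begin{gather}
\|w_1\|_{H^2_\delta}+|c|\le C\|\phi_1\|,\qquad \|w_0\|_{H^2_\ul}+\max_e\|p_e\|_{C^5}\le C\|\phi_0\|,\label{est1}\\
\begin{aligned}
\|(\mathcal E\phi)_1\|&\le C(\eta+\e^{1/2})\|\phi_1\|+C\|\phi_0\|,\\
\|(\mathcal E\phi)_0\|&\le C\e^3\|\phi_1\|+C\e\|\phi_0\|.
\end{aligned}\label{est2}
\end{gather}
In particular $\|\mathcal E\|\le C(\eta+\e^{1/2})$ on $\mathcal Y$.
\end{proposition}

\begin{proof}
{\bf Step 1: the localized part.} At each vertex, extend $\phi_1$ by zero and let $(w,c)$ be given by Lemma \ref{lemvertex}. Put $w_1=\chi(|y|/2R)w$. By \eqref{mumu0} and \eqref{metric}, the coefficients of $L-L_U$ are $O(\eta+\e^{1/2})$ on $B_{4R}$. Hence $(L-L_U)w_1$ is localized of size $(\eta+\e^{1/2})\|\phi_1\|$. The cutoff of $w$ and the restriction of $Zc$ to $B_R$ produce spread terms of size $e^{-\delta R}\|\phi_1\|$.

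\medskip
\noindent{\bf Step 2: the spread part.} Solve $(\Delta-2)z=\phi_0$ on $M_\e$ with the Neumann condition. Testing against $e^{-\operatorname{dist}(\cdot,P)}z$ for each $P\in M_\e$, and then using local elliptic estimates, we get $\|z\|_{H^2_\ul}\le C\|\phi_0\|$.

For each edge, regard $\psi_e=-\zeta_eqz$ as a function of $(s,t)\in\R^2$. By \eqref{ends} it is bounded by $Ce^{-\delta_0|t|}\|\phi_0\|$. Let $(w_e,p_e)$ be given by Lemma \ref{lemedge} for $\psi_e$, and set $w_0=z+\sum_e\zeta_ew_e$. Then
\begin{align*}
Lw_0-\phi_0-\sum_ep_e\zeta_eH'
={}&\Big(1-\sum_e\zeta_e^2\Big)qz+\sum_e\,[L_0,\zeta_e]w_e\\
&+\sum_e\big(f'(u_0)-f'(H)\big)\zeta_ew_e+\sum_e(\Delta-\partial_s^2-\partial_t^2)(\zeta_ew_e).
\end{align*}
All contributions of the cutoffs at $|t|\sim T$ and $|y|\sim R$ are $O(\e^\infty\|\phi_0\|)$, and we record them as spread. Apart from these, the first and third terms are localized of size $\|\phi_0\|$, by \eqref{off} and \eqref{ends}.

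On the set where $0<\zeta_j<1$ we have $|t|\ge|y|\sin b-C$. The factor $e^{-\delta_1|t|}$ in the bound for $w_e$ therefore makes the second term localized of size $\|\phi_0\|$. The same holds for the part of the fourth term on that set.

On the rest of the support of $\zeta_e$, the coordinates $(s,t)$ are Fermi coordinates, and the coefficients of $\Delta-\partial_s^2-\partial_t^2$ are $O(\e\langle t\rangle)$. So the remaining part of the fourth term is spread of size $\e\|\phi_0\|$.

Adding the errors of the two steps defines $\mathcal E\phi$ and gives \eqref{est1}--\eqref{est2}.
\end{proof}

\section{Derivation of the reduced equations}\label{sec5}

We look for a solution $u=u_0+w$, where $w=w_1+w_0$ is associated with $\phi\in\mathcal Y$ by Proposition \ref{proplinear}. We have
$$
\mathbf S(u_0+w)=\mathbf S(u_0)+Lw+\mathbf N(w),\qquad \mathbf N(w)=-3u_0w^2-w^3 .
$$
We record $\mathbf N(w_0)$ as a spread term. The difference $\mathbf N(w)-\mathbf N(w_0)$ contains a factor $w_1$, and we record it as a localized term. This defines $\mathcal N(\phi)\in\mathcal Y$ with $\mathcal N(0)=0$. By \eqref{est1} and the embedding in $L^\infty$, for $\|\phi\|,\|\phi'\|\le1$,
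\begin{equation}\label{nonlinear}
\begin{gathered}
\|\mathcal N(\phi)-\mathcal N(\phi')\|\le C(\|\phi\|+\|\phi'\|)\|\phi-\phi'\|,\\
\|\mathcal N(\phi)_0\|\le C\|\phi_0\|^2+O(\e^\infty).
\end{gathered}
\end{equation}

\begin{proposition}\label{propprojected}
Let $\eta$ and then $\e$ be small. For all $(x,m,\rho)\in\bar{\mathcal D}$ and all $\kappa$ satisfying \eqref{kappa}, there is $w=w_1+w_0$ satisfying the Neumann condition and
\begin{equation}\label{projected}
\mathbf S(u_0+w)=Z(\mu+c)+\sum_e(p_e-\e\kappa_e)\,\zeta_eH'(t),
\end{equation}
with
\begin{equation}\label{finalest}
\|w_1\|_{H^2_\delta}+|c|\le C(|\mu|^2+\e),\qquad \|w_0\|_{H^2_\ul}+\max_e\|p_e\|_{C^5}\le C\e^2 .
\end{equation}
For fixed $\e$, the vector $c$ and the functions $p_e\in C^5$ depend continuously on $(x,m,\rho,\kappa)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemerror} and \eqref{linear}, equation \eqref{projected} holds if
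\begin{equation}\label{fixed}
\phi=-E-\mathcal E\phi-\mathcal N(\phi).
\end{equation}
We have $\|E\|\le C(|\mu|^2+\e)$ and $\|\mathcal E\|\le\frac14$. By \eqref{nonlinear}, the right-hand side is a contraction with constant $\frac12$ on a small ball of $\mathcal Y$, whose radius is independent of the parameters. Its fixed point satisfies $\|\phi\|\le C(|\mu|^2+\e)$. The second component of \eqref{fixed} then gives
$$
\|\phi_0\|\le C\e^2+C\e\|\phi_0\|+C\|\phi_0\|^2 .
$$
Since $\|\phi_0\|\le\e$, we get $\|\phi_0\|\le C\e^2$. Now \eqref{finalest} follows from \eqref{est1}.

For fixed $\e$, all the maps used above are built from bounded multipliers, changes of variables, restrictions, and the inverses of Lemmas \ref{lemedge} and \ref{lemvertex} and of $\Delta-2$. Each of them is strongly continuous in the parameters on the relevant $L^2$ or $H^2$ space. Thus the right-hand side of \eqref{fixed} is continuous in the parameters for each $\phi$. The uniform contraction principle gives the continuity of the fixed point, and hence of $c$ and $p_e$.
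\end{proof}

Put $\hat p_e(\sigma)=\e^{-1}p_e(\sigma\ell_e/\e)$ for $\sigma\in[0,1]$. By \eqref{projected}, $u_0+w$ solves our problem as soon as
\begin{equation}\label{reduced}
\mu+c=0,\qquad \kappa-\hat p=0 .
\end{equation}
The first equation is a perturbed law of reflection. The second is a perturbed geodesic equation.

\section{Solving the system of reduced equations}\label{sec6}

\noindent{\bf Step 1: the limit system.}
We claim that $\mu_0\neq0$ on $\partial\mathcal D$ and
\begin{equation}\label{degree}
\deg(\mu_0,\mathcal D,0)=\pm\deg(\nabla\mathcal L,\mathcal O,0)\ne0 .
\end{equation}
By \eqref{defect} and the table of profiles, a constant invertible linear map turns the components of $a(x)-\alpha(m)$ at the four kinds of vertices into
$$
d_v,\qquad \big(d_v,\ \theta(\tau)-a_1\big),\qquad (d_v,\ \omega),\qquad \big(d_v,\ \theta(\tau)-\tfrac12a_2,\ \omega\big).
$$
By Lemma \ref{lemdefect}, $d\ne0$ on $\partial\mathcal O$. By \eqref{range}, each component containing $\theta(\tau)$ has the sign of $\tau$ when $\tau=\pm1$. So $\mu_0$ has no zero on the boundary of $\mathcal O\times\mathcal A\times\{|\rho|<\eta\}$, and none on $\partial\mathcal D$. By excision its degrees on these two sets agree.

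On the product, we deform each component containing $\theta(\tau)$ linearly into $\tau$. No zero appears on the boundary, and we arrive at the map $(d(x),m,\rho)$. Its degree is $\deg(d,\mathcal O,0)$, and Lemma \ref{lemdefect} gives \eqref{degree}. Only the values of $\theta$ at $\tau=\pm1$ were used.

\medskip
\noindent{\bf Step 2: proof of Theorem \ref{main3}.}
By \eqref{finalest}, $\|\hat p\|\le C\e$, and for fixed $\e$ the functions $\hat p_e$ are bounded in $C^5[0,1]$. Therefore
$$
G_\lambda(x,m,\rho,\kappa)=\big(\mu_0+\lambda(\mu-\mu_0+c),\ \kappa-\lambda\hat p\big),\qquad 0\le\lambda\le1,
$$
is a homotopy of compact perturbations of the identity on the closure of $\mathcal D\times\{\|\kappa\|<\e^{1/2}\}$. Its second component does not vanish when $\|\kappa\|=\e^{1/2}$. By \eqref{mumu0} and \eqref{finalest},
$$
|\mu-\mu_0+c|\le C\eta|\mu_0|+C\e^{1/2}.
$$
We now fix $\eta$ so small that $C\eta\le\frac12$. On $\partial\mathcal D$, $|\mu_0|$ has a positive lower bound independent of $\e$. Hence the first component does not vanish there for small $\e$.

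The Leray--Schauder degree of $G_1$ thus equals \eqref{degree}, and \eqref{reduced} has a solution for every small $\e$. The corresponding function $u_\e=u_0+w$ solves \eqref{AC}, and it is smooth by elliptic regularity.

At this solution $\|\kappa\|\le C\e$ and $|\mu|\le C|\mu|^2+C\e$. After decreasing $\eta$ if necessary, this gives
\begin{equation}\label{sizes}
\mu=O(\e),\qquad \mu_0=O(\e),\qquad |w_1|\le C\e e^{-\delta|y|},\qquad \|w_0\|_{H^2_\ul}\le C\e^2 .
\end{equation}
In particular $d(x_\e)=O(\e)$, so $\nabla\mathcal L(x_\e)=O(\e)$. In the metric $g$, the curves $\gamma_e$ lie within $O(\e)$ of the edges of $\Gamma(x_\e)$ in $C^1$.

By \eqref{ends}, \eqref{u0} and \eqref{sizes}, $u_\e$ is close to $\pm1$ at distance at least $C\e$ from $\Gamma(x_\e)$, and it changes sign across each edge. This gives the statements about the phases and the nodal set. The vertex discs carry energy $O(\e R)=o(1)$. Each strip carries $\sigma_0+o(1)$ per unit length, and the rest of $M$ carries $o(1)$. This gives the convergence of the energy. The index bound is proved in Appendix \ref{appB}.
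\qed

\medskip
\noindent{\bf Step 3: proof of Theorem \ref{main1}.}
After inserting enough markers, $\Gamma=\Gamma(x_0)$ for a critical point $x_0$ of $\mathcal L$. Let $\xi$ be in the kernel of $D^2\mathcal L(x_0)$. By Lemma \ref{lemdefect}, $Dd(x_0)\xi=0$.

Moving the vertices with velocity $\xi$ produces a normal Jacobi field on each edge. The equation $Dd(x_0)\xi=0$ says that these fields join in a $C^1$ way along each strand at markers and crossings, and that they satisfy the linearized law of reflection on $\partial M$. So they form a periodic Jacobi field on each trajectory, and must vanish. Then $\xi_v$ is tangent to every edge at $v$, and transversality gives $\xi_v=0$.

Thus $x_0$ is a nondegenerate critical point. Theorem \ref{main3} applies in a small ball around it, and $\nabla\mathcal L(x_\e)=O(\e)$ gives $x_\e=x_0+O(\e)$.
\qed

\medskip
\noindent{\bf Step 4: proof of Theorem \ref{main2}.}
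Take for $\tilde M$ a large flat torus. Let $x_1,\dots,x_n$ be the arclength positions of the vertices, in cyclic order, and let $K$ be the compact set of maximizers of the perimeter $\mathcal L$. By strict convexity, a maximizer has $n$ distinct vertices. It is therefore a separating graph with $n$ reflections.

On $K$ the Hessian is negative semidefinite. Its entry for two consecutive vertices is $\sin\vartheta\sin\vartheta'/l>0$, where $l$ is the length of the chord and $\vartheta,\vartheta'$ are its angles with $\partial\Omega$. The other off-diagonal entries vanish. By the Perron--Frobenius theorem, the kernel is trivial or is spanned by a positive vector. So the Hessian in $(x_2,\dots,x_n)$ is negative definite. Near $K$, the equations $\partial_2\mathcal L=\dots=\partial_n\mathcal L=0$ therefore define a smooth curve, locally parametrized by $x_1$.

Let $K_0$ be a connected component of $K$. If it were a closed curve, $x_1$ would cover $\partial\Omega$, contrary to the assumption. So $K_0$ is a point or a compact arc inside an open arc of that curve. Arbitrarily near each extremity of $K_0$, and outside it, the curve has points where $\mathcal L$ is below its maximum. By the mean value theorem, there are points of the curve arbitrarily close to $K_0$ with $\partial_1\mathcal L>0$ on its left and $\partial_1\mathcal L<0$ on its right.

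On a thin tube $\mathcal O$ around the arc between two such points, $\deg(\nabla\mathcal L,\mathcal O,0)=(-1)^n$. We apply Theorem \ref{main3} to a sequence of tubes shrinking to $K_0$. Each application holds for all small $\e$, so we may let the tube shrink slowly as $\e\to0$. Then $\operatorname{dist}(x_\e,K_0)\to0$, and we take for $P_\e$ a nearest element of $K_0$.
\qed

\appendix

\section{The linear problems}\label{appA}

Let $P$ be the orthogonal projection onto $H'$ in the variable $t$. It commutes with $L_0$. The operator $-\partial_t^2-f'(H)$ has kernel $\R H'$ and is at least $\frac32$ on the orthogonal complement. Hence $\tilde L_0=L_0-P$ is an isomorphism from $H^2(\R^2)$ to $L^2(\R^2)$.

Conjugation by $e^\varphi$ changes $\tilde L_0$ by an operator of norm $O(\|\nabla\varphi\|_{C^1})$ when this quantity is small, because the kernel of $P$ decays exponentially. So $\tilde L_0$ is uniformly invertible in the spaces with such weights, and the inverses agree on common domains. Using the weights $\varphi=\delta_1\langle t\rangle-\delta_1\langle y-y_0\rangle$ and taking the supremum over $y_0$, we obtain invertibility in the norms of Lemma \ref{lemedge} as well.

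\begin{proof}[Proof of Lemma \ref{lemedge}]
Write $P\psi=p_0(s)H'(t)$. Fix an even function $\varrho\in C_c^\infty(\R)$ with integral $1$. The measure $\delta_{\{0\}}-\varrho$ has zero mass and zero first moment. It is therefore the second derivative of a compactly supported Lipschitz function $\mathsf k$. The pair
$$
w=\tilde L_0^{-1}(1-P)\psi+(\mathsf k*p_0)H',\qquad p=-\varrho*p_0
$$
has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemvertex}]
In the half-plane we extend all functions evenly, so that we may argue in $\R^2$. Put $q=3(1-U^2)$. We show that $(w,c)\mapsto L_Uw-Zc$ is onto $L^2_\delta$.

\medskip
\noindent{\bf Step 1: the range is closed.}
Given $\phi\in L^2_\delta$, let $z=(\Delta-2)^{-1}\phi\in H^2_\delta$ and $\psi_j=-\zeta_jqz$. In the coordinates $(s,t)$ of the $j$-th end, write $P\psi_j=p_j(s)H'$ and put
$$
w_j=\tilde L_0^{-1}(1-P)\psi_j+H'(t)\int_s^\infty(\sigma-s)p_j(\sigma)\,d\sigma .
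$$
Then $L_0w_j=\psi_j$. By Young's inequality, the $H^2_\delta$ norm of $w_j$ on $\{s>0\}$ is at most $C\|\phi\|$. We find $L_U(z+\sum_j\zeta_jw_j)=\phi+\mathcal K\phi$, where
$$
\mathcal K\phi=\Big(1-\sum_j\zeta_j^2\Big)qz+\sum_j\,[\Delta,\zeta_j]w_j+\sum_j\big(f'(U)-f'(H(t_j))\big)\zeta_jw_j .
$$
Each term involves at most one derivative of $z$ or $w_j$, with a coefficient tending to zero at infinity. So $\mathcal K$ is compact on $L^2_\delta$. The range of our operator contains that of $I+\mathcal K$, and is therefore closed and of finite codimension.

\medskip
\noindent{\bf Step 2: the range is dense.}
Let $\psi\in L^2_{-\delta}$ annihilate the range. Then $L_U\psi=0$, and $|\psi|+|\nabla\psi|\le Ce^{\delta|y|}$. Let $D(y)$ be the distance to the rays $\R_+\mathbf e_j$. Since $\psi=(2-\Delta)^{-1}(q\psi)$ and $|q|\le Ce^{-\delta_0D}$, we get
$$
|\psi|+|\nabla\psi|\le Ce^{\delta|y|-\delta_0D(y)}.
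$$
As $\delta$ is small, $\psi$ and $\nabla\psi$ are $O(e^{-2\delta|y|})$ outside $\bigcup_j\{\zeta_j=1\}$. Together with \eqref{ends}, this gives $L_0(\zeta_j\psi)\in L^2_\delta$.

The operator $\tilde L_0$ is invertible for both weights $\pm\delta$, so $(1-P)(\zeta_j\psi)\in H^2_\delta$. The second derivative in $s$ of $P(\zeta_j\psi)$ decays exponentially. Hence, along the $j$-th end,
$$
\psi=(\mathsf a_j+\mathsf b_js)H'(t)+\mbox{exponentially decaying terms}.
$$
In the same sense $Y_\mu\cdot\nabla U=\iota_j(\rho_j+\beta_js)H'(t)$. Green's formula gives
$$
0=\int_{\Pi_v}\psi\,L_U(Y_\mu\cdot\nabla U)=\sigma_0\sum_{j=1}^k\iota_j(\mathsf a_j\beta_j-\mathsf b_j\rho_j)\qquad\mbox{for all }\mu\in\R^{2k}.
$$
So all $\mathsf a_j,\mathsf b_j$ vanish, and $\psi\in L^2(\R^2)$. For four-ended profiles, $\psi=0$ by the result of \cite{KLP} quoted in Section \ref{sec2}. For one-dimensional profiles, $L_0\psi=0$ forces $(1-P)\psi=0$ and makes $P\psi$ affine in $s$, so again $\psi=0$.

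\medskip
\noindent{\bf Step 3: dependence on $m$.}
For $m$ near $m_0$, choose diffeomorphisms $\Theta_m$ of $\Pi_v$ which preserve $|y|$ and are the identity near $0$ and near $\partial\Pi_v$. For large $|y|$ we take them homogeneous, and equal near each $\mathbf e_j(m_0)$ to the rotation sending it to $\mathbf e_j(m)$. They can be chosen continuous in $m$, with $\Theta_{m_0}$ the identity.

By \eqref{ends}, $U\circ\Theta_m$ is continuous in $m$ in the uniform norm. After conjugation by $\Theta_m$, our surjective operators thus depend continuously on $m$ in operator norm. They have continuous right inverses near $m_0$. Conjugating back gives uniformly bounded, strongly continuous right inverses. A convex combination of right inverses is a right inverse, so a finite partition of unity on $\mathcal A$ completes the proof.
\end{proof}

\section{The bound on the Morse index}\label{appB}

Let $Q(\varphi)=\int_{M_\e}|\nabla\varphi|^2-f'(u_\e)\varphi^2$. Define $\zeta_e'$ like $\zeta_e$, but with smaller sectors, so that $(s,t)$ are Fermi coordinates on its support. Put
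$$
\vartheta_e=\sin\big(\tfrac\pi2\zeta_e'\big),\qquad \vartheta_0=\cos\Big(\tfrac\pi2\sum_e\zeta_e'\Big),\qquad W=\tfrac{\pi^2}4\sum_e|\nabla\zeta_e'|^2 .
$$
Then $\vartheta_0^2+\sum_e\vartheta_e^2=1$ and
$$
Q(\varphi)=Q(\vartheta_0\varphi)+\sum_eQ(\vartheta_e\varphi)-\int W\varphi^2 .
$$
Let $\mathcal B$ be the union of the sets $\{|y|\le R_1\}$ in the vertex discs, with $R_1$ large and independent of $\e$. Outside $\mathcal B$ the function $W$ is small, and $-f'(u_\e)\ge1$ on the support of $\vartheta_0$.

On each edge write $\psi_e=J^{1/2}\vartheta_e\varphi=h_e(s)H'(t)+\psi_e^\perp$, with $P\psi_e^\perp=0$. On its support, $\nabla J=O(\e)$ and $J_{tt}=O(\e^2)$, because $\|\kappa\|\le C\e$. By \eqref{ends} and \eqref{sizes},
$$
Q(\vartheta_e\varphi)\ge\int(\partial_t\psi_e)^2+\tfrac14(\partial_s\psi_e)^2-f'(H)\psi_e^2-C\big(\e^2+e^{-\delta|y|}\big)\psi_e^2\ ds\,dt,
$$
where the exponential is present only in the vertex discs. On the support of $W$, the function $H'$ is exponentially small in $|y|$ or is $O(\e^\infty)$. We use the spectral gap to absorb the small potentials acting on $\psi_e^\perp$ outside $\mathcal B$. This gives $Q\ge c_0\mathcal P-C\mathcal R$ for some $c_0>0$, where
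\begin{align*}
\mathcal P(\varphi)&=\|\vartheta_0\varphi\|_{H^1}^2+\sum_e\Big(\|\psi_e^\perp\|_{H^1}^2+\int(h_e')^2\,ds\Big),\\
\mathcal R(\varphi)&=\int_{\mathcal B}\varphi^2+\sum_e\int_0^{\ell_e/\e}\big(\e^2+e^{-c_0s}+e^{-c_0(\ell_e/\e-s)}\big)h_e^2\,ds .
\end{align*}
Note that $\|\varphi\|^2_{H^1(\mathcal B)}\le C(\mathcal P+\mathcal R)$.

Fix a small $\lambda>0$. We require $\varphi$ to have mean zero on each cell of a regular partition of $\mathcal B$ of mesh $\lambda$. We require each $h_e$ to vanish on a grid of mesh $\lambda/\e$ along the edge, and on a grid of mesh $\lambda$ within distance $1/\lambda$ of its extremities. The number of these linear conditions is bounded independently of $\e$. Under them, the Poincar\'e inequality gives $\mathcal R\le C\lambda^2(\mathcal P+\mathcal R)$. For small $\lambda$ it follows that $Q\ge0$ on a subspace of bounded codimension, which is the required bound.
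\qed

\begin{thebibliography}{99}

\bibitem{Bir} G. D. Birkhoff, \emph{On the periodic motions of dynamical systems}, Acta Math. 50 (1927), 359--379.

\bibitem{CC} O. Chodosh and S. Cholsaipant, \emph{The $p$-widths of a polygon}, preprint, 2025.

\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. Inst. Hautes \'Etudes Sci. 137 (2023), 245--342.

\bibitem{dPKP} M. del Pino, M. Kowalczyk and F. Pacard, \emph{Moduli space theory for the Allen--Cahn equation in the plane}, Trans. Amer. Math. Soc. 365 (2013), 721--766.

\bibitem{dPKW1} M. del Pino, M. Kowalczyk and J. Wei, \emph{Concentration on curves for nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. 60 (2007), 113--146.

\bibitem{dPKW2} M. del Pino, M. Kowalczyk and J. Wei, \emph{The Toda system and clustering interfaces in the Allen--Cahn equation}, Arch. Ration. Mech. Anal. 190 (2008), 141--187.

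\bibitem{DDPS} A. Dey, W. Du, D. Parise and L. Sarnataro, \emph{Second order estimates on transition layers for the Allen--Cahn equation with homogeneous Neumann boundary conditions: Part I}, arXiv:2609.32829.

\bibitem{DWY} L. Duan, S. Wei and J. Yang, \emph{Clustering of boundary interfaces for an inhomogeneous Allen--Cahn equation on a smooth bounded domain}, arXiv preprint, 2020.

\bibitem{Gui} C. Gui, \emph{Symmetry of some entire solutions to the Allen--Cahn equation in two dimensions}, J. Differential Equations 252 (2012), 5853--5874.

\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential Equations 10 (2000), 49--84.

\bibitem{KS} R. V. Kohn and P. Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 69--84.

\bibitem{Kow} M. Kowalczyk, \emph{On the existence and Morse index of solutions to the Allen--Cahn equation in two dimensions}, Ann. Mat. Pura Appl. 184 (2005), 17--52.

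\bibitem{KLP} M. Kowalczyk, Y. Liu and F. Pacard, \emph{The space of 4-ended solutions to the Allen--Cahn equation in the plane}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 761--781.

\bibitem{KLPW} M. Kowalczyk, Y. Liu, F. Pacard and J. Wei, \emph{End-to-end construction for the Allen--Cahn equation in the plane}, Calc. Var. Partial Differential Equations 52 (2015), 281--302.

\bibitem{LPS} M. Li, D. Parise and L. Sarnataro, \emph{Boundary behavior of limit-interfaces for the Allen--Cahn equation on Riemannian manifolds with Neumann boundary condition}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{MNW} A. Malchiodi, W.-M. Ni and J. Wei, \emph{Boundary-clustered interfaces for the Allen--Cahn equation}, Pacific J. Math. 229 (2007), 447--468.

\bibitem{MW} A. Malchiodi and J. Wei, \emph{Boundary interface for the Allen--Cahn equation}, J. Fixed Point Theory Appl. 1 (2007), 305--336.

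\bibitem{Man} C. Mantoulidis, \emph{Allen--Cahn min-max on surfaces}, J. Differential Geom. 117 (2021), 93--135.

\bibitem{MT} M. Mizuno and Y. Tonegawa, \emph{Convergence of the Allen--Cahn equation with Neumann boundary conditions}, SIAM J. Math. Anal. 47 (2015), 1906--1932.

\bibitem{PR} F. Pacard and M. Ritor\'e, \emph{From constant mean curvature hypersurfaces to the gradient theory of phase transitions}, J. Differential Geom. 64 (2003), 359--423.

\end{thebibliography}

\end{document}
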